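# SHARP CONSTANTS IN MOMENT ESTIMATES FOR GAUSSIAN CHAOSES

Claude

*Autonomous unpublished manuscript*

Latała determined the moments of a Gaussian chaos of order $d$ up to a factor $C(d)$. We prove a two-sided form of his estimate that holds in every order and contains no unspecified constant, and we find the best $C(d)$ up to an additive error $\sqrt e$. We also show that, for every Gaussian polynomial of degree $d$, the loss tends to one at an optimal rate as $p$ moves away from $1$ and from at most $d-1$ transition points.

**1. Introduction.** This paper is about the constants in moment estimates for decoupled Gaussian chaoses
$$S=\sum_{\mathbf i}a_{\mathbf i}\,g^{(1)}_{i_1}\cdots g^{(d)}_{i_d},$$
where $A=(a_{\mathbf i})$ is a finite real array and the $g_i^{(j)}$ are independent $\mathcal N(0,1)$ variables. Latała [11] proved that for $p\ge2$,
$$\frac1{C(d)}m_p(A)\le\|S\|_p\le C(d)m_p(A),\qquad m_p(A):=\sum_{\mathcal J}p^{|\mathcal J|/2}\|A\|_{\mathcal J}.\tag{1}$$
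The sum runs over the partitions of $\{1,\dots,d\}$, and the norms are recalled in Section 2.

Simpler proofs are due to Lehec [14] and Aden-Ali [3]. Adamczak and Wolff [2] extended (1) to arbitrary polynomials, and Meller [15] extended it to variables with regularly growing moments. Zhao [20] obtained the Banach space version conjectured in [1]. These estimates hold up to constants depending on $d$. A related upper bound with explicit constants appears in [19].

Sharp constants are known in three situations.

- For $d=2$ there is the inequality of Laurent and Massart [12].
- For a fixed chaos and $p\to\infty$, the large deviation theorem of Borell [4] and Ledoux [13] applies. There only the partition into singletons matters.
- In the Gaussian regime only the partition with one block matters. Moderate deviations in this regime were obtained by Schulte and Thäle [17] and by Fang and Koike [8].

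We give sharp constants for all partitions and all orders. Theorem 1 is an inequality between consecutive even moments in which every term of $m_p(A)$ has coefficient one. Its proof is short and self-contained, and it reproves (1). Theorem 2 treats the case where many partitions with the same number of blocks compete, and identifies the moment up to a factor close to one.

Both proofs rest on Gaussian integration by parts, a classical tool for moments (cf. [16]). The second also borrows from the theory of nonlinear large deviations. Freezing a gradient on a net is an idea of Chatterjee and Dembo [5], and measuring the set of gradients by its Gaussian width is an idea of Eldan [7]. Our gradients live in a space of polynomials rather than in $\mathbb R^n$. This reflects the principle behind the regularity lemmas of [6, 9, 10]: a polynomial with small contractions behaves like a new Gaussian variable.

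Section 2 contains the statements. In Section 3 we study exponentially tilted measures, and in Section 4 we prove the main results.

**2. Notation and main results.** We write $|\cdot|$ for Euclidean norms, $g$ for an $\mathcal N(0,1)$ variable, and $\mu_s=\mathbf E|g|^s$. The letter $C$ stands for constants that depend only on $d$ and on parameters called $K$ or $L$. The notation $\sim_d$ means equality up to factors depending on $d$.

Let $\mathcal P_d$ be the set of partitions of $\{1,\dots,d\}$, and let $|\mathcal J|$ be the number of blocks of $\mathcal J$. Put
$$\|A\|_{\mathcal J}=\sup\Big\{\Big\langle A,\bigotimes_{I\in\mathcal J}x_I\Big\rangle:\ |x_I|\le1\Big\},$$
where $x_I$ is an array indexed by $(i_j)_{j\in I}$. We use the definition of $m_s(A)$ in (1) for all $s>0$.

THEOREM 1. *For every $d\ge1$, every $A$ and every even $p\ge2$,*
$$\mathbf ES^p\le m_{p-1}(A)^2\,\mathbf ES^{p-2}.\tag{2}$$
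*Moreover, with products taken over $j=1,3,\dots,p-1$,*
$$\max_{\mathcal J}\prod_j\Big(j^{|\mathcal J|/2}\|A\|_{\mathcal J}\Big)^2\le\mathbf ES^p\le\prod_j\Big(\sum_{\mathcal J}j^{|\mathcal J|/2}\|A\|_{\mathcal J}\Big)^2.\tag{3}$$
*For all real $p\ge2$,*
$$\max_{\mathcal J}\|g\|_p^{|\mathcal J|}\|A\|_{\mathcal J}\le\|S\|_p\le m_{p+1}(A).$$

COROLLARY 1. *For $t>0$,*
$$\mathbf P(|S|\ge t)\le\prod_{j\ \mathrm{odd}}\min\{1,m_j(A)/t\}^2.$$

The two sides of (3) are close whenever one partition dominates, and the error does not depend on the order.

COROLLARY 2. *Let $p$ be even, $1\le a\le p$ and $|\mathcal J|=k$. If $A\neq0$ and $m_s(A)\le(1+\varepsilon)s^{k/2}\|A\|_{\mathcal J}$ for all $s\in[a,p]$, then*
$$1\le\frac{\|S\|_p}{\|g\|_p^k\|A\|_{\mathcal J}}\le(1+\varepsilon)e^{ka/(2p)}.$$

COROLLARY 3. *Let $d\ge2$ and $T_d=\sum_{\mathcal J\in\mathcal P_d}e^{|\mathcal J|/2}$. The smallest constant $C(d)$ for which (1) holds lies between $T_d-\sqrt e$ and $T_d$.*

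When several partitions with $k$ blocks are comparable, their norms have to be merged into one. It is convenient to do this for a general polynomial $f=f(X)$ of degree at most $d$ in a standard Gaussian vector $X\in\mathbb R^n$.

Give such polynomials the scalar product $\langle f,f'\rangle=\mathbf Eff'$, and let $\mathcal H$ be the subspace of centered ones. Let $H_\alpha$ be the monic Hermite polynomials, so that $|H_\alpha|^2=\alpha!$. The truncated Wick product is defined by $H_\alpha\diamond H_\beta=H_{\alpha+\beta}$ if $|\alpha+\beta|\le d$, and $H_\alpha\diamond H_\beta=0$ otherwise. For $h_i\in\mathcal H$ put
$$\Phi^f_j(h_1,\dots,h_j)=\frac1{j!}\langle f,h_1\diamond\dots\diamond h_j\rangle,\qquad\Lambda_j(f)=\sup_{|h|\le1}|\Phi_j^f(h)|.$$
Here $\Phi_j^f(h)=\Phi^f_j(h,\dots,h)$ and $\Phi_0^f=\mathbf Ef$. By Banach's theorem on symmetric forms, $\Lambda_j(f)$ is also the multilinear norm of $\Phi^f_j$. For a decoupled chaos,
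$$\Lambda_k(S)=\sup\Big\{\sum_{|\mathcal J|=k}\Big\langle A,\bigotimes_{I\in\mathcal J}x_I\Big\rangle:\ \sum_{\varnothing\ne I\subset\{1,\dots,d\}}|x_I|^2\le1\Big\}.$$

Theorem 1.3 of [2] states that $\|f-\mathbf Ef\|_p\sim_d\sum_{r=1}^d\sum_{\mathcal J\in\mathcal P_r}p^{|\mathcal J|/2}\|\mathbf E\nabla^rf\|_{\mathcal J}$ for $p\ge2$. Suppose that $h_i$ lies in the $r_i$th Wiener chaos and has symmetric coefficient tensor $x_i$. Then $|h_i|^2=r_i!|x_i|^2$, and $\langle f,h_1\diamond\dots\diamond h_j\rangle=\langle\mathbf E\nabla^rf,\bigotimes x_i\rangle$ with $r=\sum r_i$. Hence that theorem may be written as
$$\|f\|_p\sim_d\sum_{j=0}^dp^{j/2}\Lambda_j(f),\qquad p\ge2.\tag{4}$$

THEOREM 2. *Let $1\le k\le d$, $p\ge2$ and $p^{-1/2}\le\delta\le1$. Suppose that $f\ne0$ and*
$$p^{j/2}\Lambda_j(f)\le\delta^{|j-k|}p^{k/2}\Lambda_k(f),\qquad0\le j\le d.\tag{5}$$
*Then*
$$\left|\frac{\|f\|_p}{(kp/e)^{k/2}\Lambda_k(f)}-1\right|\le C\delta.\tag{6}$$

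Put $M_p(f)=\max_{1\le k\le d}(kp/e)^{k/2}\Lambda_k(f)$. For centered $f$, estimate (4) says that $\log(\|f\|_p/M_p(f))$ is bounded. Theorem 2 shows that it is also integrable.

COROLLARY 4. *For every centered $f\ne0$, and in particular for every nonzero chaos $S$,*
$$\int_2^\infty\left|\log\frac{\|f\|_p}{M_p(f)}\right|\frac{dp}p\le C.$$
*More precisely, there are points $1=p_0<p_1<\dots<p_l$ with $l\le d-1$ such that*
$$\left|\log\frac{\|f\|_p}{M_p(f)}\right|\le C\max_{0\le i\le l}\min\Big\{\frac p{p_i},\frac{p_i}p\Big\}^{1/2},\qquad p\ge2.$$

One would like a formula that is also exact near the transition points. The second part of the next statement shows that the partition norms cannot provide one.

PROPOSITION 1. (i) *For each $1\le k\le d$, the error $C\delta$ in (6) cannot be replaced by $o(\delta)$, even as $p\to\infty$.*

(ii) *For each $d\ge2$ there are chaoses $S_n,S_n'$ of order $d$ whose arrays have the same norm $\|\cdot\|_{\mathcal J}$ for every $\mathcal J$, and yet $\|S_n\|_n/\|S_n'\|_n\to2/\sqrt e$.*

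REMARK. We do not obtain an exact formula of any other kind near the transition points. We also make no attempt to control the dependence on $d$ in (6).

**3. Integration by parts and tilted measures.** The first lemma is the only tool needed for Theorem 1.

LEMMA 1. *Let $T$ be a decoupled chaos of any order with coefficient array $B$. For $r\ge2$ and $0\le m\le r$,*
$$|B|^m\,\mathbf E|T|^{r-m}\le\frac{\mu_{r-m}}{\mu_r}\mathbf E|T|^r.$$

PROOF. Conditioning on all Gaussian vectors but one shows that $T$ has the law of $gR$, where $R\ge0$ is independent of $g$ and $\mathbf ER^2=|B|^2$. It remains to use $|B|\le\|R\|_r$ and $\mathbf ER^{r-m}\le\|R\|_r^{r-m}$. $\square$

The rest of this section prepares the proof of Theorem 2. We fix $f,k,p,\delta$ as in that theorem and normalize $f$ so that $p^{k/2}\Lambda_k(f)=1$. For a random variable $Y$ we write $Y=O_*(t)$ if $\|Y\|_{Kp}\le Ct$ for each fixed $K\ge1$. By Hölder's inequality such bounds may be multiplied.

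For a smooth function $Y$ on $\mathbb R^n$, define an $\mathcal H$-valued function
$$DY(x)=\sum_{1\le|\alpha|\le d}\frac{\partial^\alpha Y(x)}{\alpha!}H_\alpha .$$
By Leibniz's rule, the map $Y\mapsto Y+DY$ turns products into Wick products. Likewise, $D(U(Y))=\sum_{j=1}^dU^{(j)}(Y)(DY)^{\diamond j}/j!$ for smooth $U$.

If $Y$ and its derivatives grow at most polynomially, then $\mathbf EH_\alpha Y=\mathbf E\partial^\alpha Y$. Therefore, for every polynomial $u$ of degree at most $d$,
$$\mathbf E\,u(X)Y(X)=\mathbf E\langle u,Y(X)+DY(X)\rangle.\tag{7}$$
On the right, the scalar product is taken for fixed $X$, and the number $Y(X)$ is viewed as a constant polynomial.

LEMMA 2. *If $Y$ is a polynomial of degree at most $d^2$, then $Y=O_*(\|Y\|_p)$ and $|DY|=O_*(p^{-1/2}\|Y\|_p)$.*

PROOF. The first claim follows from (4), applied in degree $d^2$.

Let $\widetilde Y$ be obtained from $Y$ by multiplying its $r$th chaos component by $2^{r/2}$. Put $W=\widetilde Y((X+X')/\sqrt2)$, where $X'$ is an independent copy of $X$. Then $\mathbf E_{X'}W=Y(X)$. The derivatives of $W$ in $X$ and in $X'$ coincide, so $\mathbf E_{X'}WH_\alpha(X')=\partial^\alpha Y(X)$. Hence $\operatorname{Var}_{X'}W\ge|DY(X)|^2$.

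The term $j=1$ of (4), used conditionally on $X$, gives $\sqrt s\,\||DY|\|_s\le C\|\widetilde Y\|_s$ for $s\ge2$. Finally, $\|\widetilde Y\|_s\le C\|Y\|_s$ by the form of (4) quoted from [2]. $\square$

Put $\phi=p^{k/2}\Phi_k^f$, a symmetric $k$-linear form of norm one. Let $Q$ be the absolutely convex hull of the vectors $\phi(v_1,\dots,v_{k-1},\cdot)\in\mathcal H$ with $|v_i|\le1$. It lies in the unit ball of $\mathcal H$. We write $|v|_Q=\sup_{q\in Q}|\langle q,v\rangle|$.

LEMMA 3. *If $G$ is a standard Gaussian vector in $\mathcal H$, then $\mathbf E|G|_Q\le C\delta\sqrt p$. Moreover, $\Lambda_j(q)\le C(\delta/\sqrt p)^{j-1}$ for $q\in Q$ and $j\ge1$.*

PROOF. Wick multiplication $\mathcal H^{\otimes l}\to\mathcal H$ has norm at most $C$, because on coefficient tensors of given orders it is a constant multiple of symmetrization. Regard $\phi$ as an array of order $k$. For a partition with $j\le k$ blocks, (5) gives
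$$\|\phi\|_{\mathcal J}\le Cp^{k/2}\Lambda_j(f)\le C(\delta\sqrt p)^{k-j}.$$
For $k\ge2$ and $s\ge2$, Theorem 2 of [11] states that
$$\mathbf E\sup_{|v_i|\le1}\phi(v_1,\dots,v_{k-1},G)\le Cs^{(1-k)/2}m_s(\phi).$$
The choice $s=2\delta^2p$ proves the first claim. For $k=1$ the set $Q$ is a segment, and the claim follows from $\delta\sqrt p\ge1$.

If $q=\phi(v_1,\dots,v_{k-1},\cdot)$, then $\Phi_j^q(h)$ is a constant multiple of $p^{k/2}\Phi^f_{k-1+j}(v_1,\dots,v_{k-1},h,\dots,h)$. The second claim now follows from (5) and convexity. $\square$

By Sudakov's minoration (see [18]), every $\varepsilon$-separated subset of $Q$ has at most $\exp(C\delta^2p/\varepsilon^2)$ points. We fix a maximal $\delta$-separated set $N\subset Q$ containing $0$. Thus $\log\#N\le Cp$.

We now define the tilted measures. Let $F$ be either $f$, or $q_0/\sqrt p$ for some $q_0\in LQ$. In both cases
$$p^{j/2}\Lambda_j(F)\le C\delta^{|j-l|},\qquad0\le j\le d,\tag{8}$$
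with $l=k$ and $l=1$ respectively. Put $\psi=p^{l/2}\Phi_l^F$.

Let $U:\mathbb R\to\mathbb R$ be smooth, with $|U(0)|\le L$, $|U^{(j)}|\le L$ for $1\le j\le2d$, and $U(y)\le L\log(2+|y|)$. Define
$$V=pU(F),\qquad Z=\mathbf Ee^V,\qquad d\nu=Z^{-1}e^Vd\mathbf P,\qquad h=DV/\sqrt p.$$
We have $F=O_*(1)$, so $\mathbf Ee^{2V}\le e^{Cp}$, while $Z\ge e^{-Cp}$ by Jensen's inequality. By the Cauchy–Schwarz inequality, every $O_*$ bound therefore holds under $\nu$ as well. Lemma 2 gives $|DF|=O_*(p^{-1/2})$, and hence
$$|h|=O_*(1),\qquad|h-\sqrt p\,U'(F)DF|=O_*(p^{-1/2}).\tag{9}$$

The key fact is that, under $\nu$, every polynomial is close to an explicit function of $h$. For $u$ of degree at most $d$, put
$$R_u=u(X)-\langle u,\exp^\diamond(DV)\rangle=u(X)-\sum_{j=0}^dp^{j/2}\Phi_j^u(h),$$
where $\exp^\diamond$ is the exponential for the Wick product.

LEMMA 4. *For $2\le m\le Kp$ we have $\|R_u\|_{L^m(\nu)}\le C\sqrt{m/p}\,\|u\|_p$.*

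PROOF. We may assume that $\|u\|_p=1$ and that $m$ is even. Then $\Lambda_j(u)\le Cp^{-j/2}$. Write $R=R_u$.

We first show that $|DR|=O_*(p^{-1/2})$. The function $\langle u,\exp^\diamond(DV)\rangle$ is a sum of at most $C$ terms $p^jc(F)P_i$. Here $j\le i\le d$, the function $c$ is a polynomial in $U',\dots,U^{(d)}$, and $P_i=\langle u,(DF)^{\diamond i}\rangle$.

Each $P_i$ is a polynomial of degree at most $d^2$, and $|P_i|\le i!\Lambda_i(u)|DF|^i=O_*(p^{-i})$. Thus $p^jP_i=O_*(1)$, and $|D(p^jP_i)|=O_*(p^{-1/2})$ by Lemma 2. Also $|c(F)|\le C$ and $|D(c(F))|=O_*(p^{-1/2})$. Leibniz's rule, together with Lemma 2 for $u$, gives the claim.

Now apply (7) with $Y=e^VR^{m-1}$. Since
$$Y+DY=e^V\exp^\diamond(DV)\diamond(R+DR)^{\diamond(m-1)},$$
we obtain
$$\mathbf E_\nu uR^{m-1}=\sum_{j=0}^{\min(d,m-1)}\binom{m-1}j\mathbf E_\nu R^{m-1-j}W_j,\qquad W_j=\langle u,\exp^\diamond(DV)\diamond(DR)^{\diamond j}\rangle.$$
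We have $W_0=u-R$, so the terms with $j\ge1$ add up to $\mathbf E_\nu R^m$. For these terms,
$$|W_j|\le C\sum_i\Lambda_{i+j}(u)|DV|^i|DR|^j=O_*(p^{-j}).$$
With $\rho=\|R\|_{L^m(\nu)}$, Hölder's inequality yields $\rho^m\le C\sum_{j\ge1}(m/p)^j\rho^{m-1-j}$. So for some $j\ge1$ we have $\rho\le C(m/p)^{j/(j+1)}\le C\sqrt{m/p}$. $\square$

LEMMA 5. *Let $q\mapsto u_q$ be a linear map from $\mathcal H$ to polynomials of degree at most $d$. If $\|u_q\|_p\le C(|q|+\delta)$ for $q\in2Q$, then*
$$\Big\|\max_{q\in N}|R_{u_q}|\Big\|_{L^2(\nu)}\le C\delta.$$

PROOF. Put $\xi_q=\sqrt p\,R_{u_q}$. The set $N$ is $\delta$-separated, so Lemma 4 gives $\|\xi_q-\xi_{q'}\|_{L^m(\nu)}\le C\sqrt m\,|q-q'|$ for $q,q'\in N$ and $2\le m\le Kp$.

By the majorizing measure theorem [18] and Lemma 3, there are sets $N_i\subset N$ with $N_0=\{0\}$ and $\#N_i\le2^{2^i}$, and maps $\pi_i:N\to N_i$, such that
$$\max_{q\in N}\sum_{i\ge1}2^{i/2}|\pi_iq-\pi_{i-1}q|\le C\delta\sqrt p.$$
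We may take $\pi_i$ to be the identity as soon as $2^{2^i}\ge\#N$. Then only levels with $2^i\le Cp$ occur.

Let $\Theta$ be the maximum of $|\xi_q-\xi_{q'}|/(2^{i/2}|q-q'|)$ over these levels and over distinct $q\in N_i$, $q'\in N_{i-1}$. Chebyshev's inequality with $m=2^{i+2}$ gives, for $t\ge1$,
$$\nu(\Theta\ge Ct)\le\sum_{i\ge1}2^{2^{i+1}}(2t)^{-2^{i+2}}\le Ct^{-4}.$$
Since $\xi_0=0$, we have $\max_N|\xi_q|\le C\Theta\delta\sqrt p$, and the lemma follows. $\square$

Next we replace $h$ by a vector that lies in a multiple of $Q$. Put
$$h^*=U'(F)\nabla\psi(h).$$
If $F=f$, then $h^*\in C|h|^{k-1}Q$. If $F=q_0/\sqrt p$, then $h^*=U'(F)q_0$. In both cases $|h^*|=O_*(1)$.

LEMMA 6. *We have*
$$\mathbf E_\nu|f-\phi(h^*)|\le C\delta,\qquad\mathbf E_\nu\max_{q\in N}\Big|\frac{q(X)}{\sqrt p}-\langle q,h^*\rangle\Big|\le C\delta.$$
*The second bound also holds, without the maximum, for every fixed $q\in Q$.*

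PROOF. Take first $u_q=\sqrt p\,\langle q,DF\rangle$. By Lemma 2, $\|u_q\|_p\le C|q|$. For every polynomial $v$ of degree at most $d$ we have $\langle u_q,v\rangle=\sqrt p\,\langle F,q\diamond v\rangle$. Consequently,
$$\sum_{j\ge0}p^{j/2}\Phi_j^{u_q}(h)=\sum_{i\ge1}ip^{i/2}\Phi_i^F(q,h,\dots,h).$$
The term $i=l$ equals $\langle q,\nabla\psi(h)\rangle$. By (8), the remaining terms are at most $C\delta(1+|h|)^d$ when $|q|\le1$.

Lemma 5 and (9) now bound $\max_{q\in N}|\langle q,h-h^*\rangle|$ by $C\delta$ in $L^2(\nu)$. Since $N$ is a $\delta$-net of $Q$ and $|h-h^*|=O_*(1)$, we get
$$\big\||h-h^*|_Q\big\|_{L^2(\nu)}\le C\delta.\tag{10}$$

Lemma 4 with $m=2$ and (5) give $\mathbf E_\nu|f-\phi(h)|\le C\delta$. Changing the arguments of $\phi$ one at a time, we see that
$$|\phi(h)-\phi(h^*)|\le k(|h|+|h^*|)^{k-1}|h-h^*|_Q.$$
Together with (10), this proves the first bound.

Finally, take $u_q=q/\sqrt p$. By (4) and Lemma 3, $\|u_q\|_p\le C(|q|+\delta)$ on $2Q$. For $q\in Q$, the sum $\sum_jp^{j/2}\Phi_j^{u_q}(h)$ differs from $\langle q,h\rangle$ by at most $C\delta(1+|h|)^d$. Apply Lemma 5, or Lemma 4 for a fixed $q$, and then (10). $\square$

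The last lemma shows that elements of $Q$ have almost the Gaussian Laplace transform, and that tilting by them moves $f$ to a prescribed value.

LEMMA 7. *Let $q\in LQ$ and $B=L^2+1$. Then*
$$\mathbf Ee^{\sqrt p\,q(X)}\mathbf 1_{\{q(X)\le B\sqrt p\}}\le e^{p(|q|^2/2+C\delta)},\tag{11}$$
$$\mathbf P\big(|f-\phi(q)|\le C\delta\big)\ge e^{-p(|q|^2/2+C\delta)}.\tag{12}$$

PROOF. Fix a smooth concave function $U_0$ that equals $y$ for $y\le B$ and is constant for $y\ge B+1$. Let $F=q/\sqrt p$. For $t\in[0,1]$, let $Z_t$ and $\nu_t$ correspond to $U=tU_0$. Then $h^*=tU_0'(F)q$, and Lemma 6 gives
$$\mathbf E_{\nu_t}\big|F-t|q|^2U_0'(F)\big|\le C\delta.$$
The function $y\mapsto y-t|q|^2U_0'(y)$ has derivative at least one and vanishes at $y=t|q|^2$. Hence $\mathbf E_{\nu_t}|F-t|q|^2|\le C\delta$.

Integrating the identity $\frac d{dt}\log Z_t=p\,\mathbf E_{\nu_t}U_0(F)$, we obtain
$$\big|\log Z_1-p|q|^2/2\big|\le C\delta p.$$
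This implies (11).

For $t=1$ we have $\mathbf E_{\nu_1}|U_0'(F)-1|\le C\delta$. So Lemma 6 gives $\mathbf E_{\nu_1}|f-\phi(q)|\le C\delta$. With $\nu_1$-probability at least $1/2$, both $|f-\phi(q)|\le C\delta$ and $F\le|q|^2+C\delta$ hold. On this event $d\nu_1/d\mathbf P\le e^{p(|q|^2/2+C\delta)}$. Since $\delta p\ge1$, (12) follows. $\square$

**4. Proofs.**

PROOF OF THEOREM 1. For nonempty $I\subset\{1,\dots,d\}$, let $S_I$ be the array of mixed derivatives of $S$ in the variables $g^{(j)}$, $j\in I$. Thus
$$(S_I)_{(i_j)_{j\in I}}=\sum_{(i_j)_{j\notin I}}a_{\mathbf i}\prod_{j\notin I}g^{(j)}_{i_j}.$$
Conditionally on $(g^{(j)})_{j\notin I}$, the variable $S$ is a decoupled chaos with coefficient array $S_I$. Lemma 1 therefore gives, for $r\ge2$ and $0\le m\le r$,
$$\mathbf E|S|^{r-m}|S_I|^m\le\frac{\mu_{r-m}}{\mu_r}\mathbf E|S|^r.\tag{13}$$

Take $m=r=p$. For every unit array $x_I$ we get
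$$\|S\|_p\ge\|g\|_p\||S_I|\|_p\ge\|g\|_p\|\langle S_I,x_I\rangle\|_p.$$
The variable $\langle S_I,x_I\rangle$ is a decoupled chaos in the remaining vectors. Repeating this step for each block of $\mathcal J$ shows that $\|S\|_p\ge\|g\|_p^{|\mathcal J|}\|A\|_{\mathcal J}$ for real $p\ge2$. For even $p$ we have $\mu_p=1\cdot3\cdots(p-1)$, so this is the left side of (3).

Now let $p$ be even. Write $S^p=S\cdot S^{p-1}$ and integrate by parts once in each of the $d$ Gaussian vectors. By the chain rule,
$$\mathbf ES^p=\sum_{m=1}^{\min(d,p-1)}(p-1)\cdots(p-m)\sum_{|\mathcal J|=m}\mathbf E\,S^{p-1-m}\Big\langle A,\bigotimes_{I\in\mathcal J}S_I\Big\rangle.\tag{14}$$
Put $\Gamma=(\mathbf ES^p\,\mathbf ES^{p-2})^{1/2}$. We claim that each $\mathcal J$ contributes at most $(p-1)^{|\mathcal J|/2}\|A\|_{\mathcal J}\Gamma$ to (14).

The partition with one block contributes $(p-1)|A|^2\mathbf ES^{p-2}$. By Lemma 1 with $r=p$ and $m=2$, this number is at most $\mathbf ES^p$. Hence it is at most the geometric mean of itself and $\mathbf ES^p$, which is $\sqrt{p-1}\,|A|\Gamma$.

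Let $|\mathcal J|=m$ with $2\le m\le p-1$, so that $p\ge4$. By Hölder's inequality and (13) with $r=p-1$,
$$\mathbf E|S|^{p-1-m}\prod_{I\in\mathcal J}|S_I|\le\prod_{I\in\mathcal J}\big(\mathbf E|S|^{p-1-m}|S_I|^m\big)^{1/m}\le\frac{\mu_{p-1-m}}{\mu_{p-1}}\mathbf E|S|^{p-1}.$$
The Cauchy–Schwarz inequality gives $\mathbf E|S|^{p-1}\le\Gamma$. Since $\mu_{s+1}=s\mu_{s-1}$,
$$(p-1)\cdots(p-m)\frac{\mu_{p-1-m}}{\mu_{p-1}}=\frac{\mu_p}{\mu_{p-m}}=(p-1)\prod_{s=p-m+1}^{p-2}\frac{\mu_s}{\mu_{s-1}}\le(p-1)^{m/2}.$$
In the last step we used $\mu_s/\mu_{s-1}\le(\mu_{s+1}/\mu_{s-1})^{1/2}=\sqrt s$. As $|\langle A,\bigotimes S_I\rangle|\le\|A\|_{\mathcal J}\prod|S_I|$, the claim follows.

Summing over $\mathcal J$ gives $\mathbf ES^p\le m_{p-1}(A)\Gamma$, which is (2). Iterating (2) yields the right side of (3). For real $p$, let $p'$ be the smallest even integer with $p'\ge p$. Then $\|S\|_p\le\|S\|_{p'}\le m_{p'-1}(A)\le m_{p+1}(A)$. $\square$

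PROOF OF COROLLARY 1. We may assume that $A\ne0$ and $m_1(A)<t$. The sequence $m_j(A)$ increases to infinity. Apply Chebyshev's inequality and (3) with the largest even $p$ such that $m_{p-1}(A)<t$. $\square$

PROOF OF COROLLARY 2. The lower bound is part of Theorem 1. For $j\le p$, monotonicity gives $m_j(A)\le(1+\varepsilon)\max(j,a)^{k/2}\|A\|_{\mathcal J}$. Insert this into (3) and use
$$\sum_{j\ \mathrm{odd}}\log^+\frac aj\le\frac12\int_0^\infty\log^+\frac as\,ds=\frac a2,$$
which holds because the integrand is convex. $\square$

PROOF OF COROLLARY 3. By Stirling's formula, $\|g\|_p\ge\sqrt{p/e}$ for $p\ge2$. So Theorem 1 gives $m_p(A)\le T_d\|S\|_p$. It also gives $\|S\|_p\le(3/2)^{d/2}m_p(A)\le T_dm_p(A)$.

For the converse, split each Gaussian vector into disjoint groups of $n$ coordinates, one group for each $\mathcal J$ with $|\mathcal J|\ge2$. Put
$$S=\sum_{|\mathcal J|\ge2}\Big(\frac ep\Big)^{|\mathcal J|/2}\prod_{I\in\mathcal J}\Big(\frac1{\sqrt n}\sum_{i=1}^n\prod_{j\in I}g^{(j)}_{\mathcal J,i}\Big).$$
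Then $\|A\|_{\mathcal J}\ge(e/p)^{|\mathcal J|/2}$ for these partitions, so $m_p(A)\ge T_d-\sqrt e$.

Let $n\to\infty$. By the central limit theorem and the boundedness of higher moments, $\|S\|_p\to\|W(G/\sqrt p)\|_p$. Here $G$ is a standard Gaussian vector and
$$W(x)=\sum_{|\mathcal J|\ge2}e^{|\mathcal J|/2}\prod_{I\in\mathcal J}x_{\mathcal J,I}.$$
As $p\to\infty$, this norm tends to $\sup_x|W(x)|e^{-|x|^2/2}$ by Laplace's method.

With $s_{\mathcal J}=\sum_Ix_{\mathcal J,I}^2$, we have $|W(x)|\le\sum_{\mathcal J}(es_{\mathcal J}/|\mathcal J|)^{|\mathcal J|/2}$. The right side is convex in $(s_{\mathcal J})$. For fixed $s=\sum s_{\mathcal J}$, it is therefore largest when only one $s_{\mathcal J}$ is nonzero. Since $(es/k)^{k/2}e^{-s/2}\le1$, the supremum is at most one. Hence $C(d)\ge T_d-\sqrt e$. $\square$

PROOF OF THEOREM 2. By (4), we may assume that $\delta$ is smaller than a suitable constant depending on $d$. We keep the normalization of Section 3, so we have to compare $\|f\|_p$ with $(k/e)^{k/2}$.

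We begin with the lower bound. Choose a unit vector $v\in\mathcal H$ with $|\phi(v)|=1$. The Lagrange condition gives $\phi(v,\dots,v,\cdot)=\phi(v)v$, so $v\in Q$. Applying (12) to $q=\sqrt k\,v$, we get
$$\|f\|_p\ge(k^{k/2}-C\delta)e^{-k/2-C\delta}.$$

For the upper bound, fix a smooth function $U$ such that $U(y)=\log|y|$ for $|y|\ge1/2$, and $\log|y|\le U(y)\le-\log2$ for $|y|\le1/2$. We use the results of Section 3 with $F=f$. Then $\mathbf E|f|^p\le Z$. Since $\frac k2\log\frac ke\ge-\frac12>-\log2$,
$$M:=\sup_{v\in\mathcal H}\Big(U(\phi(v))-\frac{|v|^2}2\Big)=\frac k2\log\frac ke.$$

By (9) and Lemma 6, there are $L=L(d)$ and an event $\Omega$ with $\nu(\Omega)\ge1/2$ on which
$$h^*\in LQ,\qquad|f-\phi(h^*)|\le C\delta,\qquad\max_{q\in LN}\Big|\frac{q(X)}{\sqrt p}-\langle q,h^*\rangle\Big|\le C\delta.$$
Let $N'$ be a maximal $\sqrt\delta$-separated subset of $N$. It is a $2\sqrt\delta$-net of $Q$, and $\log\#N'\le C\delta p$.

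At a point of $\Omega$, choose $q\in LN'$ with $|q-h^*|\le2L\sqrt\delta$. The rounding error enters only through its square:
$$\frac{|h^*|^2}2=\langle q,h^*\rangle-\frac{|q|^2}2+\frac{|h^*-q|^2}2\le\frac{q(X)}{\sqrt p}-\frac{|q|^2}2+C\delta.$$
Consequently,
$$U(f)\le M+\frac{|h^*|^2}2+C\delta\le M+\frac{q(X)}{\sqrt p}-\frac{|q|^2}2+C\delta.$$
Moreover, $q(X)/\sqrt p\le L^2+C\delta\le B$, with $B$ as in Lemma 7. We sum over the possible choices of $q$ and use (11):
$$\frac Z2\le\mathbf Ee^{pU(f)}\mathbf 1_\Omega\le e^{p(M+C\delta)}\sum_{q\in LN'}e^{-p|q|^2/2}\,\mathbf Ee^{\sqrt p\,q(X)}\mathbf 1_{\{q(X)\le B\sqrt p\}}\le e^{p(M+C\delta)}.$$
Thus $\|f\|_p\le(k/e)^{k/2}e^{C\delta}$, and (6) follows. $\square$

PROOF OF COROLLARY 4. The half-line $[1,\infty)$ splits into at most $d$ intervals, on each of which a single index $k$ maximizes $s^{k/2}\Lambda_k(f)$. Let the $p_i$ be their left endpoints.

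If $p\ge2$ lies in such an interval $[a,b]$, possibly with $b=\infty$, then (5) holds with $\delta=\max(\sqrt{a/p},\sqrt{p/b})$. For small $\delta$ the maximum defining $M_p(f)$ is attained at $k$, and Theorem 2 bounds $|\log(\|f\|_p/M_p(f))|$ by $C\delta$. For the remaining $\delta$ the same bound follows from (4). Finally, $\int_a^b\delta\,dp/p\le4$. $\square$

PROOF OF PROPOSITION 1. (i) In dimension one, let $f(x)=x^k+\varepsilon p^{(k-l)/2}x^l$, where $l=k\pm1$ and $0\le l\le d$. We have $\Lambda_i(x^i)=1$, $\Lambda_j(x^i)=0$ for $j>i$, and $\Lambda_j(x^i)\le C$ for all $j$.

Fix $\varepsilon\le1/2$ and let $p\to\infty$. Then $\Lambda_k(f)\to1$, and (5) eventually holds with $\delta=2\varepsilon$. On the other hand, Laplace's method gives
$$p^{-k/2}\|f\|_p\to\sup_r|r^k+\varepsilon r^l|e^{-r^2/2}\ge(k/e)^{k/2}\big(1+\varepsilon k^{(l-k)/2}\big).$$

(ii) Let $d=2$. Let $S_n$ correspond to the $n\times n$ identity matrix. Let $S_n'$ correspond to a diagonal matrix with one entry equal to $1$ and $m\ge n$ entries equal to $\sqrt{(n-1)/m}$. Both matrices have Hilbert–Schmidt norm $\sqrt n$ and operator norm $1$.

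By Stirling's formula,
$$\Big(\frac{\|S_n\|_n}{\|g\|_n}\Big)^n=\frac{2^{n/2}\Gamma(n)}{\Gamma(n/2)},\qquad\text{so}\qquad\frac{\|S_n\|_n}{\sqrt n\,\|g\|_n}\to\frac2{\sqrt e}.$$
As $m\to\infty$, the ratio $\|S_n'\|_n/\|g\|_n$ tends to $\|(g^2+n-1)^{1/2}\|_n$. After division by $\sqrt n$, the latter tends to $\sup_x(1+x^2)^{1/2}e^{-x^2/2}=1$. It remains to choose $m=m(n)$ large enough.

For $d>2$, multiply both chaoses by $g_1^{(3)}\cdots g_1^{(d)}$. This changes neither the ratio of their moments nor the equality of their partition norms. $\square$
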